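\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\diag}{diag}

\title{The largest current in a random resistor network with finite contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the largest bond current in a box of side $L$ in $\Z^d$, $d\ge2$, under a unit applied field, when the conductances are independent and identically distributed with contrast $K\in(1,\infty)$. We prove that it grows like $(\log L)^{\gamma+o(1)}$, a law put forward by Machta and Guyer in 1987. The exponent is $\gamma=(1-\alpha)/d$, where $\alpha$ is the optimal H\"older exponent for deterministic lattice networks of contrast $K$. For two-component networks we determine the largest current up to constant factors. On the square lattice we show that, for every $K>1$, the exponent is strictly larger than the value given by the funnel defect of Machta and Guyer, and we enclose it between explicit bounds that differ by $O((K-1)^3)$. We also identify the exact stretched exponential tail exponent of the gradient of the homogenization corrector.
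\end{abstract}

\maketitle

\section{Introduction}

This paper is about the most heavily loaded bond of a disordered resistor network whose conductances lie between two positive constants.

Let $d\ge 2$ and $\Lambda_L=\{0,\dots,L\}\times\{1,\dots,L\}^{d-1}$. The nearest neighbor edges carry independent, identically distributed conductances $a(e)\in[1,K]$, and two opposite faces are attached to electrodes. The potential solves
\begin{equation}\label{e.net}
\left\{
\begin{aligned}
&\sum_{y\in\Lambda_L,\ y\sim x}a(x,y)\big(u_L(y)-u_L(x)\big)=0, &&\quad 0<x_1<L,\\
&u_L(x)=x_1, &&\quad x_1\in\{0,L\}.
\end{aligned}
\right.
\end{equation}
A typical bond carries a current of order one. The first failure of the network, however, is governed by
\[
I_L=\max_{x\sim y}\ a(x,y)\,|u_L(x)-u_L(y)|.
\]

Machta and Guyer \cite{MG} argued that $I_L$ grows like a power of $\log L$. Their mechanism is the \emph{funnel}: four quadrants filled alternately with good and poor conductor. In the plane, the current at the apex of a funnel of size $R$ is of order $R^{1-\nu}$, with $\nu=\frac4\pi\arctan K^{-1/2}$. The largest funnel in $\Lambda_L$ has $R\approx(\log L)^{1/2}$. If funnels are the dominant defects, the exponent of $\log L$ is therefore
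\begin{equation}\label{e.fun}
\gamma_{\rm fun}(K)=\frac12\Big(1-\frac4\pi\arctan K^{-1/2}\Big).
\end{equation}

We prove that in every dimension there is an exponent $\gamma_d(K)\in(0,1/d)$ such that
\[
I_L=(\log L)^{\gamma_d(K)+o(1)}\qquad\text{almost surely}.
\]
It depends on the law of the conductances only through the contrast. We also prove that $\gamma_2(K)>\gamma_{\rm fun}(K)$ for all $K>1$, so the funnel is never the dominant defect on the square lattice. As $K\to1$, the ratio of the two exponents tends to $\sqrt2$. A better defect is a \emph{twisted funnel}, in which the pattern of the horizontal bonds and that of the vertical bonds are turned in opposite directions. We do not obtain a closed formula for $\gamma_2(K)$, but our bounds are close to each other. For $K=4$ they give $0.2325\le\gamma_2\le0.2349$, while $\gamma_{\rm fun}\approx0.2048$.

Logarithmic size effects in electrical breakdown were described by Duxbury, Beale and Leath \cite{DBL}. For further physical studies of the largest current see \cite{CMG,LD} and the review \cite{Red}. These works rest on particular families of defects and on simulations. On the mathematical side, moment bounds for the gradient of the corrector go back to \cite{GO}; see \cite{GQ} for recent results. The large-scale regularity theory of \cite{AS,AKM,GNO,AK}, which extends \cite{AL} to random media, gives stretched exponential upper bounds on gradients, and hence upper bounds on their maxima by powers of $\log L$. To our knowledge, neither matching lower bounds nor the existence of the exponent had been proved for \eqref{e.net}. The number $\nu$ is the optimal H\"older exponent for planar equations with \emph{scalar} coefficients, by a theorem of Piccinini and Spagnolo \cite{PS}. Other classes of continuum equations are treated in \cite{Mor,Ric,Gue}. It is known from \cite{BF} that lattice mixtures are richer than mixtures of isotropic continua, and the twisted funnel exploits this.

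Our approach is to compare $I_L$ with a deterministic quantity $A(r)$, the largest factor by which a network of size $r$ can amplify a field. The upper bound follows from a large-scale Lipschitz estimate, for which we adapt known methods to the geometry of \eqref{e.net}. The main difficulty is the lower bound. The optimal defect is unknown, and it amplifies only suitable boundary data, which the surrounding medium need not supply. We show that an optimal defect can always be coupled to the ambient field at the cost of a constant factor (Proposition \ref{p.plant}). The same result lets us nest defects inside one another, and this gives the existence of the exponent. The upper bound on $\gamma_2$ comes from an anisotropic version of Morrey's isoperimetric argument \cite{Mor}.

Section \ref{s.main} contains the assumptions and the main results. The upper and lower bounds on $I_L$ are proved in sections \ref{s.up} and \ref{s.low}. The exponent is constructed in section \ref{s.exp}, and the square lattice is treated in section \ref{s.plane}. Section \ref{s.disc} lists some remaining questions, and two technical lemmas are proved in the appendix.

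\section{Assumptions, Preliminaries and Main Results}\label{s.main}

\subsection{Assumptions on the conductances}

We fix $d\ge2$ and $K>1$, and assume throughout:
\begin{enumerate}
\item[(C)] (Contrast) The conductances are independent with a common law. The smallest and largest points of its support are $1$ and $K$.
\end{enumerate}
For estimates up to constant factors we also use:
\begin{enumerate}
\item[(E)] (Atoms at the endpoints) $\bP(a(e)=1)>0$ and $\bP(a(e)=K)>0$.
\end{enumerate}
Two-component networks satisfy both conditions at every concentration in $(0,1)$.

\medskip
\noindent{\bf Notations.} An \emph{environment} is any assignment of conductances in $[1,K]$. A function $g$ on edges is identified with the vector field $g_i(x)=g(x,x+e_i)$, and $\nabla_iu(x)=u(x+e_i)-u(x)$. The product rule reads $\nabla(fu)=\bar f\,\nabla u+\bar u\,\nabla f$, where the bar denotes the mean of the two endpoint values. For real $r>0$, $Q_r(z)=\{x\in\Z^d:|x-z|_\infty\le r\}$ and $Q_r=Q_r(0)$. The same symbol denotes the set of edges with both ends in the cube. We write $\|g\|_S$ for the $\ell^2$ norm over a set of edges $S$, and omit $S$ when all edges are meant. The edge $(0,e_1)$ is called $e_0$. Constants $c,C>0$ depend on $d$ and $K$. In probabilistic statements they may also depend on the law.

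\subsection{Harmonic functions on networks}

A function is $a$-harmonic in $Q_r$ if Kirchhoff's law holds at each vertex whose neighbors all lie in $Q_r$. For such functions, Caccioppoli's inequality and the discrete De Giorgi--Nash--Moser theory \cite{D97,D99} give $\kappa=\kappa(d,K)\in(0,\frac12]$ such that, for $0<\lambda<1$ and $1\le s\le r$,
\begin{gather}
\|\nabla u\|_{Q_{\lambda r}}\le C_\lambda\, r^{\frac d2-1}\osc_{Q_r}u,\qquad
\osc_{Q_{\lambda r}}u\le C_\lambda\, r^{1-\frac d2}\|\nabla u\|_{Q_r},\label{e.cacc}\\
\osc_{Q_s}u\le C(s/r)^\kappa\osc_{Q_r}u.\label{e.dg}
\end{gather}
If $a$ is constant we say that $u$ is harmonic. In that case $|\nabla^ju|\le Cr^{-j}\osc_{Q_r}u$ on $Q_{r/2}$ for $j=1,2$; see \cite[Theorem 1.7.1]{Law}.

For $r\ge1$ define
\[
B(r)=\sup\Big\{|\nabla u(e_0)|:\ a\text{ an environment},\ u\text{ is $a$-harmonic in }Q_r,\ \osc_{Q_r}u\le1\Big\},
\]
and let $A(r)=rB(r)$ be the \emph{amplification factor}. By symmetry, $|\nabla u(e)|\le B(r)\osc_{Q_r(z)}u$ for each edge $e$ at $z$, if $u$ is $a$-harmonic in $Q_r(z)$. The function $B$ is nonincreasing and at most $1$. Linear functions and \eqref{e.dg} show that
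\begin{equation}\label{e.A}
\tfrac12\le A(r)\le\min\{r,Cr^{1-\kappa}\},\qquad A(\lambda r)\le\lambda A(r)\quad\text{for }\lambda\ge1.
\end{equation}

A \emph{network} is a finite connected subgraph of $\Z^d$ with prescribed potentials on a nonempty set of vertices, the electrodes. A cube is \emph{interior} if all its edges belong to the network and it contains no electrode. Let $\cH$ be the space of functions vanishing on the electrodes. The potential $u_a$ satisfies $\sum a\nabla u_a\cdot\nabla\zeta=0$ for all $\zeta\in\cH$. If $b=a$ outside a set of edges $S$, testing with $u_b-u_a$ gives
\begin{equation}\label{e.comp}
\|\nabla(u_b-u_a)\|\le\max|b-a|\ \|\nabla u_a\|_S.
\end{equation}

\medskip
\noindent{\bf Scaling limits.} At scale $n$ we identify a function $u_n$ with $x\mapsto n^{-1}u_n(\lfloor nx\rfloor)$, and an edge function $g_n$ with $x\mapsto g_n(\lfloor nx\rfloor)$. Suppose that $\nabla u_n$ is bounded in $L^2$ on a cube or a cubical shell. After subtracting constants and taking a subsequence, $u_n\to U$ and $\nabla u_n\rightharpoonup\nabla U$ in $L^2$, with $U\in H^1$. If $u_n$ is $a_n$-harmonic, then $u_n\to U$ locally uniformly, by \eqref{e.cacc} and \eqref{e.dg}. If $u_n$ is harmonic, so is $U$, and the gradients converge locally uniformly. If $g_n$ is divergence free and $g_n\rightharpoonup G$ in $L^2$, then
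\begin{equation}\label{e.dc}
g_n\cdot\nabla u_n\to G\cdot\nabla U\quad\text{in the sense of distributions}.
\end{equation}
This is the div-curl lemma of Murat and Tartar. It follows from $\sum\bar\chi\, g_n\cdot\nabla u_n=-\sum\bar u_n\, g_n\cdot\nabla\chi$ for compactly supported $\chi$.

\subsection{Main results}

The first theorem gives the size of the largest current.

\begin{theorem}\label{t.size}
Assume {\rm(C)} and {\rm(E)}. For all large $L$, with probability at least $1-3L^{-2}$,
\[
c\,A\big((\log L)^{1/d}\big)\le I_L\le C\,A\big((\log L)^{1/d}\big).
\]
\end{theorem}

Let $\phi$ be the corrector on $\Z^d$ in the direction $e_1$. Thus $x_1+\phi$ is $a$-harmonic, and $\nabla\phi$ is stationary, square integrable and centered; see \cite{Bis}.

\begin{theorem}\label{t.exp}
The limit $\alpha_d(K)=-\lim_{r\to\infty}\log B(r)/\log r$ exists and lies in $(0,1)$. Set $\gamma_d(K)=(1-\alpha_d(K))/d$. Under {\rm(C)},
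\begin{gather}
\lim_{L\to\infty}\frac{\log I_L}{\log\log L}=\gamma_d(K)\quad\text{almost surely},\label{e.law}\\
\bP\big(|e_1+\nabla\phi(0)|>t\big)=\exp\big(-t^{1/\gamma_d(K)+o(1)}\big)\quad\text{as }t\to\infty.\label{e.tail}
\end{gather}
\end{theorem}

Proposition \ref{p.exp} shows that $\alpha_d(K)$ is also the optimal H\"older exponent of scaling limits of lattice potentials. In the plane we can locate it explicitly.

\begin{theorem}\label{t.plane}
Define $\Theta\in(0,\frac\pi4)$ by $\displaystyle\sin\Theta=\frac{\sqrt K-1}{\sqrt2\,(\sqrt K+1)}$. For every $K>1$,
\begin{equation}\label{e.plane}
\gamma_{\rm fun}(K)<\frac{4\Theta}{\pi+4\Theta}\le\gamma_2(K)\le\frac{4\tan\Theta}{\pi-4\Theta+8\tan\Theta}.
\end{equation}
\end{theorem}

The upper bound turns into the lower bound if $\tan\Theta$ is replaced by $\Theta$. Hence they differ by $O((K-1)^3)$. As $K\to1$ we get $\gamma_2\sim(K-1)/(\sqrt2\,\pi)$, whereas $\gamma_{\rm fun}\sim(K-1)/(2\pi)$.

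\section{Homogenization and the Upper Bound}\label{s.up}

We prove a Lipschitz estimate above scale $r$ that fails with probability $e^{-cr^d}$. We use the iteration of \cite{AL,AS}, together with a coarse-graining error of the type used in \cite{AK}.

A \emph{cell} is a set $\square=z+\{0,\dots,\ell-1\}^d$, and $\langle\cdot\rangle_\square$ denotes the average over it. Given a number $\bar a_\ell\in[1,K]$, let $X(\square)$ be the least constant such that
\[
\big|\langle(a-\bar a_\ell)\nabla u\rangle_\square\big|^2\le X(\square)\,\langle|\nabla u|^2\rangle_\square
\]
for all $u$ that satisfy Kirchhoff's law at the vertices whose neighbors all lie in $\square$. Then $0\le X(\square)\le K^2$, and $X(\square)$ depends only on the conductances $a_i(x)$ with $x\in\square$. The next lemma is proved in the appendix.

\begin{lemma}\label{l.cell}
There are deterministic numbers $\bar a_\ell\in[1,K]$ for which $\E X(\square)\le C\ell^{-c}$.
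\end{lemma}

\begin{lemma}\label{l.harm}
Let $u$ be $a$-harmonic in $Q_{8R}$ and let $1\le\ell\le R$. Set $Y=(\ell/R)^d\sum X(\square)$, where the sum is over the cells with $z\in\ell\Z^d$ that meet $Q_{2R}$. There is a harmonic function $h$ in $Q_R$ with
\[
\max_{Q_R}|u-h|\le C\,(Y+\ell/R)^c\osc_{Q_{8R}}u.
\]
\end{lemma}

\begin{proof}
Normalize $\osc_{Q_{8R}}u=R$, so that $\|\nabla u\|_{Q_{4R}}\le CR^{d/2}$. Let $\eta=(Y^{1/2}+\ell/R)^{1/(d+3)}$ and $s=\eta R$. We may assume that $\eta$ is small, since otherwise a constant $h$ will do. Let $\varrho\ge0$ be supported in $Q_s$, with sum one and $|\nabla^j\varrho|\le Cs^{-d-j}$ for $j\le2$. For $x\in Q_R$ and $\zeta=\varrho(x-\cdot)$, the equation gives
\[
\bar a_\ell\,|\Delta(u*\varrho)(x)|=\Big|\sum(a-\bar a_\ell)\nabla u\cdot\nabla\zeta\Big|
\le CR^d\big(Y^{1/2}s^{-d-1}+\ell s^{-d-2}\big)\le C\eta/R.
\]
Here we replaced $\nabla\zeta$ by a constant on each cell and applied the Cauchy--Schwarz inequality. Let $h$ be harmonic in $Q_R$ with the boundary values of $u*\varrho$. The maximum principle gives $|h-u*\varrho|\le C\eta R$, and \eqref{e.dg} gives $|u-u*\varrho|\le C\eta^\kappa R$.
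\end{proof}

We extend $u_L-x_1$ to $\Z^d$ by odd reflection in the planes $x_1\in L\Z$ and by even reflection in the planes $x_j\in\frac12+L\Z$, $j\ge2$. The conductances are reflected too. Edges that cross the latter planes carry no current, and we give them conductance $1$. The extended $u_L$ is $a$-harmonic in all of $\Z^d$, and $|u_L-x_1|\le L$ by the maximum principle.

\begin{proposition}\label{p.up}
For $z\in\Lambda_L$ and $1\le r\le L$,
\[
\bP\big(|\nabla u_L(z)|>CA(r)\big)\le Ce^{-cr^d}.
\]
In particular, for large $L$, $I_L\le CA((\log L)^{1/d})$ with probability at least $1-L^{-2}$.
\end{proposition}

\begin{proof}
It suffices to show that $\osc_{Q_r(z)}u_L\le Cr$ with the stated probability. All cubes are centered at $z$. We choose constants $M\ge16$ and $\ell_0$ below, and may assume $\ell_0^2\le r\le L/2$. Set $r_j=M^jr$ and $\ell_j=2^j\ell_0$, and let $n$ be the last index with $r_n\le L/2$. Define
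\[
O_j=r_j^{-1}\osc_{Q_{r_j}}u_L,\qquad E_j=r_j^{-1}\min_{p\in\R^d}\osc_{Q_{r_j}}(u_L-p\cdot x),
\]
and let $p_j$ be a minimizer. Note that $O_n\le C$.

{\it Step 1.} For $1\le j\le n$, apply Lemma \ref{l.harm} with $R=r_j/8$ and $\ell=\ell_j$. Write $Y_j$ for the corresponding $Y$, and $\delta_j=(Y_j+\ell_j/r_j)^c$. If $M$ is large, the bound on second differences of harmonic functions gives
\[
E_{j-1}\le\tfrac12E_j+C\delta_jO_j.
\]
Also $|p_j-p_{j-1}|\le C(E_j+E_{j-1})$, $O_j\le C(|p_j|+E_j)$ and $|p_n|+E_n\le CO_n$. Summing over $j$, we find
\[
\max_jO_j\le CO_n+C\Big(\sum_j\delta_j\Big)\max_jO_j.
\]
Thus $O_0\le C$ as soon as $\sum\delta_j$ is below a small constant, which does not depend on $\ell_0$.

{\it Step 2.} The cells whose edges meet a reflection plane contribute at most $C\ell_j/r_j\le C/\ell_j$ to $Y_j$. The planes divide the other cells into at most $2^d$ families. Within a family, the $X(\square)$ are independent and obey Lemma \ref{l.cell}. Hoeffding's inequality, applied to each family, gives
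\[
\bP\big(Y_j>C\ell_j^{-c}\big)\le2^d\exp\big(-c\,\ell_j^{-2}(r_j/\ell_j)^d\big)\le2^d\exp\big(-c\,\ell_0^{-d-2}\,2^jr^d\big).
\]
Outside the union of these events, $\sum\delta_j\le C\ell_0^{-c}$. We fix $\ell_0$ so large that Step 1 applies, and the first claim follows. The second follows from a union bound with $r=C(\log L)^{1/d}$ and from \eqref{e.A}.
\end{proof}

\section{Critical Defects and the Lower Bound}\label{s.low}

\subsection{Planting a defect}

The key step is deterministic.

\begin{proposition}\label{p.plant}
For each $D\ge1$ there is $c=c(d,K,D)>0$ with the following property. Let $Q_{2\rho}(z)$ be an interior cube of a network, and let $a$ be an environment with
\[
\|\nabla u_a\|_{Q_{2\rho}(z)}\le D\,\|\nabla u_a\|_{Q_\rho(z)}.
\]
For each $1\le r\le\rho$ there are an environment $b$, equal to $a$ outside $Q_{2\rho}(z)$, and an edge $e$ of $Q_{2\rho}(z)$, such that
\[
|\nabla u_b(e)|\ge c\,A(r)\,\rho^{-d/2}\|\nabla u_a\|_{Q_\rho(z)}.
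\]
\end{proposition}

The proof uses the following lemma twice. It shows that a field survives when a region is made homogeneous.

\begin{lemma}\label{l.flat}
Let $S'$ and $S''$ be disjoint sets of edges. Let $\tilde a=K$ on $S'\cup S''$ and $\tilde a=a$ elsewhere. Suppose that $\tilde v-v\in\cH$ and $\sum\tilde a\nabla\tilde v\cdot\nabla\zeta=\sum a\nabla v\cdot\nabla\zeta$ for all $\zeta\in\cH$. If $K\|\nabla v\|^2_{S''}\le\|\nabla v\|^2_{S'}$, then $\|\nabla\tilde v\|_{S'}\ge\|\nabla v\|_{S'}/(4K)$.
\end{lemma}

\begin{proof}
Let $p=\|\nabla\tilde v\|_{S'}$ and $q=\|\nabla v\|_{S'}$. Testing with $\tilde v-v$ gives
\[
(q-p)^2\le\sum a|\nabla(\tilde v-v)|^2=\sum_{S'\cup S''}(K-a)\big(\nabla\tilde v\,\nabla v-|\nabla\tilde v|^2\big)\le Kpq+\frac K4\|\nabla v\|_{S''}^2.
\]
Hence $\frac34q^2\le(K+2)pq\le3Kpq$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.plant}]
Constants may depend on $D$. Normalize $\|\nabla u_a\|_{Q_\rho(z)}=\rho^{d/2}$. Some edge of $Q_\rho(z)$ has $|\nabla u_a|\ge c$, so $b=a$ works whenever $A(r)$ is bounded by a constant. We may therefore assume that $A(r)$, and with it $\rho$, is as large as we wish.

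\smallskip
{\it Step 1: a homogeneous region with a nonzero field.} Divide $Q_{2\rho}(z)\setminus Q_\rho(z)$ into $\lceil KD^2\rceil$ concentric layers of equal width. One layer $S''$ has $\|\nabla u_a\|_{S''}^2\le\rho^d/K$. Let $S'$ be the cube that it surrounds. Let $a'$ be the environment given by Lemma \ref{l.flat}, and $u'=u_{a'}$. Then $u'$ is harmonic in the cube $S'\cup S''$, and $\|\nabla u'\|_{S'}\ge c\rho^{d/2}$. By \eqref{e.comp}, $\|\nabla u'\|_{Q_{2\rho}(z)}\le C\rho^{d/2}$.

Some edge $(y,y+e_i)$ of $S'$ has $|\nabla_iu'(y)|\ge c$. Within distance $c\rho$ of $y$ we have $|\nabla u'|\le C$ and $|\nabla^2u'|\le C/\rho$. We move the origin to $y$. Then, for some $c_1>0$, the cube $Q_{c_1\rho}$ lies in $Q_{2\rho}(z)$ and
\begin{equation}\label{e.flat}
a'=K,\qquad|\nabla_iu'|\ge c,\qquad|\nabla u'|\le C\qquad\text{on }Q_{c_1\rho}.
\end{equation}

\smallskip
{\it Step 2: the defect and its dipole field.} Let $M\ge4$ be a constant, fixed at the end of this step. Choose $t\in[1,c_1\rho/(10M)]$ such that $A(t)$ is at least half the supremum of $A$ on this interval. By \eqref{e.A}, $A(t)\ge cA(r)/M$. So $t$ is large, and it suffices to produce a gradient of size $cA(t)$. The choice of $t$ also gives $B(t/8)\le16B(t)$. Put $\beta=t^{-d/2}A(t)$.

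For an environment $b$, define the dipole potential $\Gamma_b\in\cH$ by
\begin{equation}\label{e.dip}
\sum b\nabla\Gamma_b\cdot\nabla\zeta=\nabla\zeta(e_0)\quad\text{for all }\zeta\in\cH.
\end{equation}
For every $b$ we have
\begin{equation}\label{e.dipup}
\|\nabla\Gamma_b\|_{(Q_{t/4})^c}\le C\beta.
\end{equation}
Indeed, let $g$ vanish on $Q_{t/4}$, and let $v\in\cH$ solve $\sum b\nabla v\cdot\nabla\zeta=\sum g\cdot\nabla\zeta$ for $\zeta\in\cH$. Then $v$ is $b$-harmonic in $Q_{t/4}$ and $\|\nabla v\|\le\|g\|$. By \eqref{e.cacc},
\[
\Big|\sum g\cdot\nabla\Gamma_b\Big|=|\nabla v(e_0)|\le B(t/8)\osc_{Q_{t/8}}v\le C\beta\|g\|.
\]

Now change $a'$ on $Q_t$ to get an environment $a''$ for which there is an $a''$-harmonic function $\psi$ in $Q_t$ with $0\le\psi\le1$ and $|\nabla\psi(e_0)|\ge B(t)/2$. Write $\Gamma=\Gamma_{a''}$. Let $\chi$ equal $1$ on $Q_{2t/3}$ and vanish outside $Q_{5t/6}$, with $|\nabla\chi|\le C/t$. Test \eqref{e.dip} with $\chi\psi$, and test the equation for $\psi$ with $\chi(\Gamma-m)$, where $m$ is a constant. Subtracting, we get
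\[
\nabla\psi(e_0)=\sum a''\nabla\chi\cdot\big(\bar\psi\,\nabla\Gamma-(\bar\Gamma-m)\nabla\psi\big).
\]
Poincar\'e's inequality on the shell $Q_t\setminus Q_{t/2}$, and \eqref{e.cacc} for $\psi$, bound the right side by $Ct^{d/2-1}\|\nabla\Gamma\|_{Q_t\setminus Q_{t/2}}$ for a suitable $m$. Therefore $\|\nabla\Gamma\|_{Q_t\setminus Q_{t/2}}\ge c\beta$.

By this bound and \eqref{e.dipup}, there are radii $t/4\le t_1<t_2\le t/2$ with $t_2-t_1\ge ct$ such that Lemma \ref{l.flat} applies to $\Gamma$, with $S'=Q_t\setminus Q_{t_2}$ and $S''=Q_{t_2}\setminus Q_{t_1}$. Let $\tilde a$ be the resulting environment, $\tilde\Gamma=\Gamma_{\tilde a}$ and $\tilde u=u_{\tilde a}$. Then
\begin{equation}\label{e.diplow}
\tilde a=K\ \text{ on }Q_{c_1\rho}\setminus Q_{t_1},\qquad\|\nabla\tilde\Gamma\|_{Q_t\setminus Q_{t_2}}\ge c\beta.
\end{equation}
Since $\tilde a=a'$ outside $Q_t$, \eqref{e.comp} and \eqref{e.flat} give $\|\nabla(\tilde u-u')\|\le Ct^{d/2}$. The difference $\tilde u-u'$ is harmonic within distance $Mt/2$ of the shell $T=Q_{2Mt}\setminus Q_{Mt}$. Hence $|\nabla(\tilde u-u')|\le CM^{-d/2}$ on $T$, with $C$ independent of $M$. We fix $M$ so that
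\begin{equation}\label{e.T}
|\nabla_i\tilde u|\ge c,\qquad|\nabla\tilde u|\le C\qquad\text{on }T.
\end{equation}

\smallskip
{\it Step 3: the dipole field has a component in direction $i$.} We claim that, for large $t$,
\begin{equation}\label{e.over}
\sum_T|\nabla_i\tilde\Gamma|\ge cA(t).
\end{equation}
Otherwise there is a sequence of configurations as above, with the same constants, for which $t\to\infty$ and the left side is $o(A(t))$. We may assume that $i$ is fixed and $t_1/t\to\tau$. By \eqref{e.dipup}, for suitable constants $m$, a subsequence of $t^{d/2}\beta^{-1}(\tilde\Gamma-m)$ converges at scale $t$ to a harmonic function $G$ on the connected set $\Omega=\{\tau<|x|_\infty<3M\}$. The gradients converge locally uniformly, so $G$ is not constant, by \eqref{e.diplow}.

On the other hand, $\partial_iG=0$ for $M<|x|_\infty<2M$, and hence on $\Omega$ by analyticity. The function $x\mapsto G(x+(2M-x_i)e_i)$ is then harmonic in the whole cube $\{|x|_\infty<3M\}$. It agrees with $G$ where $x_i>\tau$, and so on all of $\Omega$. We call this extension $G$ as well.

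Take a smooth $0\le\chi\le1$, equal to $1$ for $|x|_\infty\le M$ and to $0$ for $|x|_\infty\ge2M$, and let $\chi_t=\chi(\cdot/t)$. The function $(1-\chi_t)\tilde\Gamma+m\chi_t$ lies in $\cH$ and is constant near $e_0$. Using it in \eqref{e.dip}, we get
\[
K\sum\overline{(\tilde\Gamma-m)}\ \nabla\chi_t\cdot\nabla\tilde\Gamma=\sum\tilde a\,(1-\bar\chi_t)|\nabla\tilde\Gamma|^2\ge0.
\]
In the limit, $\int G\,\nabla\chi\cdot\nabla G\ge0$. Since $G$ is harmonic and nonconstant in the whole cube, this integral equals $-\int\chi|\nabla G|^2<0$. The contradiction proves \eqref{e.over}.

\smallskip
{\it Step 4: coupling the two fields.} By \eqref{e.T} and \eqref{e.over}, there is a set of edges $T'\subset T$, on which $\nabla\tilde u\,\nabla\tilde\Gamma$ has one sign, with $|\sum_{T'}\nabla\tilde u\,\nabla\tilde\Gamma|\ge cA(t)$. Let $b=\tilde a-\delta\mathbf 1_{T'}$, where $0<\delta\le K-1$. Using $u_b-\tilde u$ in \eqref{e.dip} for $\tilde\Gamma$, we find
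\[
\nabla u_b(e_0)-\nabla\tilde u(e_0)=\delta\sum_{T'}\nabla u_b\,\nabla\tilde\Gamma.
\]
By \eqref{e.comp}, $\|\nabla(u_b-\tilde u)\|\le C\delta t^{d/2}$. With \eqref{e.dipup}, this shows that the right side has modulus at least $(c\delta-C\delta^2)A(t)$. For a small constant $\delta$, one of the environments $b$ and $\tilde a$ has the required property.
\end{proof}

\subsection{Resampling the conductances}

\begin{lemma}\label{l.mono}
Let $b$ be an environment with values in $[k_1,k_2]$ on a set of edges $S$. Let $p=\min\{\bP(a(e)\le k_1),\bP(a(e)\ge k_2)\}$. Form $b'$ by replacing the conductances in $S$ with independent samples. For each edge $e$,
\[
\bP\big(|\nabla u_{b'}(e)|\ge|\nabla u_b(e)|\big)\ge p^{|S|}.
\]
\end{lemma}

\begin{proof}
Let $\Gamma^f$ be the dipole potential of an edge $f$, defined as in \eqref{e.dip}. Testing with $\Gamma^f$ shows that $0\le\nabla\Gamma^f(f)\le1/b(f)$. Adding $s>-b(f)$ to $b(f)$ changes the potential by
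\[
-\frac{s\,\nabla u_b(f)}{1+s\nabla\Gamma^f(f)}\,\Gamma^f.
\]
So $\nabla u(e)$ is monotone in each single conductance, and $|\nabla u(e)|$ does not decrease when that conductance moves in a suitable one of the two directions. Replace the conductances in $S$ one at a time. Given the past, each step goes in the favorable direction with probability at least $p$.
\end{proof}

For the rest of this section fix $\eps>0$. Under (E) we also allow $\eps=0$. Let $A_\eps(R)=R^{-\eps}A(R)$; constants may depend on $\eps$. Let $L$ be large, let $1\le R\le L^{1/4}$, and let $Z$ be the set of $z$ for which $Q_{2\sqrt L}(z)$ is an interior cube of $\Lambda_L$. Call $z\in Z$ \emph{good} for $a$ if
\[
\|\nabla u_a\|_{Q_R(z)}\ge c_0R^{d/2}\quad\text{and}\quad\|\nabla u_a\|_{Q_{2R}(z)}\le C_0R^{d/2}.
\]

\begin{lemma}\label{l.good}
For suitable $c_0$ and $C_0$, every environment on $\Lambda_L$ has at least $cL^d$ good sites. If $z$ is good and the conductances in $Q_{2R}(z)$ are resampled, then with probability at least $e^{-CR^d}$ the new potential has $|\nabla u(e)|\ge cA_\eps(R)$ on some edge $e$ of $Q_{2R}(z)$.
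\end{lemma}

\begin{proof}
Comparison with $x_1$ gives $\|\nabla u_a\|^2\le KL^d$. The boundary values give $\sum_e|\nabla u_a(e)|\ge L^d$. By Cauchy--Schwarz, the edges within distance $4\sqrt L$ of the boundary contribute $o(L^d)$ to this sum. Hence
\[
\sum_{z\in Z}R^{-d/2}\|\nabla u_a\|_{Q_R(z)}\ge cL^d,\qquad\sum_{z\in Z}R^{-d}\|\nabla u_a\|^2_{Q_{2R}(z)}\le CL^d.
\]
The Paley--Zygmund and Chebyshev inequalities give the first claim.

If $z$ is good, Proposition \ref{p.plant} provides $b$ and $e$ with $|\nabla u_b(e)|\ge cA(R)$. Under (E), Lemma \ref{l.mono} with $[k_1,k_2]=[1,K]$ finishes the proof.

In general we first move $b$ away from the endpoints. For complex $w$, let $b_w=\frac{K+1}2+w(b-\frac{K+1}2)$ on $Q_{2R}(z)$ and $b_w=a$ elsewhere. On the disc $|w|\le K/(K-1)$ we have $\operatorname{Re}b_w\ge\frac12$. So $F(w)=\nabla u_{b_w}(e)$ is holomorphic there, and $|F|\le CR^{d/2}$ by the argument for \eqref{e.comp}. Remove the segment $\Sigma=[-1+\delta,1-\delta]$ from the disc, and let $h$ be its harmonic measure seen from $w=1$. The two-constants theorem \cite{Ran} gives
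\[
cA(R)\le|F(1)|\le\big(\max_\Sigma|F|\big)^{h}\,(CR^{d/2})^{1-h}.
\]
Since $h\to1$ as $\delta\to0$ and $A(R)\ge\frac12$, for small $\delta=\delta(\eps)$ some $w\in\Sigma$ has $|F(w)|\ge cA_\eps(R)$. On $Q_{2R}(z)$, the values of $b_w$ stay at distance at least $\delta(K-1)/2$ from $1$ and $K$. By (C), Lemma \ref{l.mono} applies with $p=p(\eps)>0$.
\end{proof}

\begin{proposition}\label{p.low}
For large $L$, $I_L\ge cA_\eps((\log L)^{1/d})$ with probability at least $1-2L^{-2}$.
\end{proposition}

\begin{proof}
Take $R=c(\log L)^{1/d}$, with $c$ so small that the probability in Lemma \ref{l.good} is at least $L^{-\kappa/4}$. Let $n=\lceil L^{\kappa/2}\rceil$. Draw $z_1,\dots,z_n$ uniformly from $Z$, independently of each other and of $a$. Keep $z_j$ if its $\ell^\infty$ distance to all previously kept sites exceeds $2\sqrt L$, and then draw fresh conductances on $Q_{2R}(z_j)$. Let $a^j$ be $a$ with the fresh conductances inserted in this cube only. Let $a'$ be $a$ with all of them inserted. The cubes are chosen independently of $a$, so $a'$ has the same law as $a$.

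Given $a$ and the earlier draws, $z_j$ is kept and good with probability at least $c-CnL^{-d/2}\ge c/2$. By Lemma \ref{l.good}, outside an event of probability $\exp(-cL^{\kappa/4})$ there are a kept $j$ and an edge $e$ of $Q_{2R}(z_j)$ with $|\nabla u_{a^j}(e)|\ge cA_\eps(R)$.

It remains to bound the effect of the other cubes. By Proposition \ref{p.up}, $\max|\nabla u_a|\le\log L$ with probability at least $1-L^{-2}$. On this event, \eqref{e.comp} shows that $v=u_{a'}-u_{a^j}$ satisfies $\|\nabla v\|\le Cn^{1/2}(\log L)^2$. Since $v$ is $a'$-harmonic in $Q_{\sqrt L}(z_j)$, \eqref{e.cacc} and \eqref{e.dg} give
\[
|\nabla v(e)|\le CL^{-\kappa/2}\|\nabla v\|\le CL^{-\kappa/4}(\log L)^2.
\]
This is negligible compared with $A_\eps(R)\ge R^{-\eps}/2$. We conclude with \eqref{e.A}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.size}]
Combine Proposition \ref{p.up} with Proposition \ref{p.low} for $\eps=0$.
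\end{proof}

\section{Existence of the Exponent}\label{s.exp}

Let $\mathsf Q=(-1,1)^d$. Let $\cS$ be the set of scaling limits $U\in H^1(\mathsf Q)$ of sequences $u_k$, where $u_k$ is $a_k$-harmonic in $Q_{n_k}$, $n_k\to\infty$ and $\|\nabla u_k\|^2_{Q_{n_k}}\le n_k^d$. We may assume that the fluxes $a_k\nabla u_k$ converge weakly to a field $J$, which is divergence free.

To nest defects we need to realize $U$ at all large scales, and not only along $n_k$. This is a lattice version of the principle that homogenization limits are locally approximable by periodic composites \cite{Rai}.

\begin{lemma}\label{l.all}
Let $U\in\cS$. For all large real $n$ there are an environment $a_n$ and an $a_n$-harmonic function $u_n$ in $Q_n$, with $\|\nabla u_n\|_{Q_n}\le Cn^{d/2}$, such that $u_n\to U$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1)$. Partition $\mathsf Q$ into equal cubes $T$, so small that $\nabla U$ and $J$ are within $\delta$, in $L^2(\mathsf Q)$, of their piecewise averages $\xi_T$ and $J_T$.

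{\it Step 1: periodic cells.} Fix $T$. Take a lattice cell that asymptotically fills $n_kT$, and extend its conductances $a_k$ periodically. Let $\phi_p$ be the periodic corrector in the direction $p\in\R^d$. Let $M_k$ be the homogenized matrix, which is symmetric and is given by $M_kp=\langle a_k(p+\nabla\phi_p)\rangle$. Along a subsequence $M_k\to M$, and on $T$ we have $p\cdot x+\phi_p\to\Phi$ and $a_k(p+\nabla\phi_p)\rightharpoonup G$. The averages of $\nabla\Phi$ and $G$ are $p$ and $Mp$, and their mean squares are at most $C|p|^2$.

Applying \eqref{e.dc} in two ways to $a_k\nabla u_k\cdot(p+\nabla\phi_p)$, we get $G\cdot\nabla U=J\cdot\nabla\Phi$ in $T$. Hence
\[
p\cdot(M\xi_T-J_T)=\frac1{|T|}\int_TG\cdot(\xi_T-\nabla U)+\nabla\Phi\cdot(J-J_T).
\]
It follows that $\sum_T|T|\,|M\xi_T-J_T|^2\le C\delta^2$, where $M$ depends on $T$. Now fix one large $k$ for each $T$. We obtain a periodic environment $a_T$ and a periodic function $w_T=\phi_{\xi_T}$ such that $g_T=a_T(\xi_T+\nabla w_T)$ is divergence free. The means $\eta_T$ of $g_T$ define a piecewise constant field $\eta$ with $\|\eta-J\|_{L^2}\le C\delta$.

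{\it Step 2: gluing.} For any $n$, let $a_n=a_T$ on $nT$. Take a smooth $U_\delta$ with $\|U-U_\delta\|_{H^1}\le\delta$ and cutoffs $\chi_T\in C_c^\infty(T)$ with values in $[0,1]$. Set
\[
v_n(x)=nU_\delta(x/n)+\sum_T\chi_T(x/n)\,w_T(x).
\]
For large $n$, $\|\nabla v_n\|_{Q_n}\le Cn^{d/2}$. If each $\chi_T$ is close enough to $1$ in $L^2(T)$, then at scale $n$
\[
a_n\nabla v_n=\eta+\sum_T\chi_T\,(g_T-\eta_T)+f_n,\qquad\limsup_{n\to\infty}\|f_n\|_{L^2}\le C\delta.
\]
Let $u_n$ be $a_n$-harmonic in $Q_n$ with the boundary values of $v_n$. Then $\zeta_n=v_n-u_n$ satisfies $\|\nabla\zeta_n\|\le Cn^{d/2}$ and $\|\nabla\zeta_n\|^2\le\sum a_n\nabla v_n\cdot\nabla\zeta_n$. We divide this by $n^d$ and pass to a subsequence with $\zeta_n\to\zeta\in H_0^1(\mathsf Q)$.

The contribution of $\eta$ tends to $\int\eta\cdot\nabla\zeta=\int(\eta-J)\cdot\nabla\zeta\le C\delta$. The contribution of $\chi_T(g_T-\eta_T)$ tends to zero, by \eqref{e.dc}. Thus $\limsup n^{-d}\|\nabla\zeta_n\|^2\le C\delta$, and for all large $n$ the function $u_n$ is within $C\delta^{1/2}$ of $U$ in $L^2(\mathsf Q)$. Letting $\delta\to0$ slowly with $n$ proves the lemma.
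\end{proof}

For $0<s\le\frac1{16}$, let
\[
H(s)=\sup_{U\in\cS}\ \osc_{[-s,s]^d}U.
\]
Linear functions and \eqref{e.cacc} show that $cs\le H(s)\le C$.

\begin{proposition}\label{p.exp}
The limit $\alpha_d=-\lim_{r\to\infty}\log B(r)/\log r$ exists, and $cs^{\alpha_d}\le H(s)\le Cs^{\alpha_d}$.
\end{proposition}

\begin{proof}
We show that for $n\ge n_0(s)$, with constants independent of $s$,
\begin{equation}\label{e.mult}
B(2n)\le CH(s)B(sn),\qquad B(n/4)\ge cH(s)B(sn).
\end{equation}

For the first bound, take $u_n$ that is $a_n$-harmonic in $Q_{2n}$, with oscillation at most $cn$ and $|\nabla u_n(e_0)|\ge cnB(2n)/2$. If $c$ is small, all scaling limits of $u_n$ on $\mathsf Q$ belong to $\cS$, by \eqref{e.cacc}. So $\osc_{Q_{sn}}u_n\le2nH(s)$ for large $n$, and $|\nabla u_n(e_0)|\le2nH(s)B(sn)$.

For the second bound, apply Lemma \ref{l.all} to some $U$ with oscillation at least $H(s)/2$ on $[-s,s]^d$. Let $N(\rho)=\rho^{-d/2}\|\nabla u_n\|_{Q_\rho}$. For large $n$, \eqref{e.cacc} gives $N(2sn)\ge cH(s)/s\ge c$. Choose $\rho$ to maximize $N$ among the numbers $2^jsn$ in $[2sn,n/4]$. If $2\rho\le n/4$, then $N(2\rho)\le N(\rho)$. Otherwise $N(2\rho)\le C\le C'N(\rho)$.

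We can therefore apply Proposition \ref{p.plant}, with $r=sn$ and $D$ independent of $s$, to the network $Q_n$ with electrodes on its boundary. It gives $b$ and an edge $e$ of $Q_{n/2}$ with
\[
|\nabla u_b(e)|\ge cA(sn)H(s)/s=cnH(s)B(sn).
\]
On the other hand, $\|\nabla u_b\|\le Cn^{d/2}$ by \eqref{e.comp}. Hence $|\nabla u_b(e)|\le B(n/4)\osc_{Q_{3n/4}}u_b\le CnB(n/4)$. This proves \eqref{e.mult}.

Iterating \eqref{e.mult} and using the monotonicity of $B$, we obtain
\[
\frac{\log(cH(s))}{\log(1/(4s))}\le\liminf_{r\to\infty}\frac{\log B(r)}{\log r}\le\limsup_{r\to\infty}\frac{\log B(r)}{\log r}\le\frac{\log(CH(s))}{\log(2/s)}.
\]
Since $cs\le H(s)\le C$, the difference of the outer terms tends to zero with $s$. So the limit exists, and the same inequalities give the bounds on $H$.
\end{proof}

To pass from the box to the corrector we use a standard fact, whose short proof is in the appendix.

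\begin{lemma}\label{l.cor}
Almost surely, $L^{-d}\|\nabla u_L-e_1-\nabla\phi\|^2_{\Lambda_L}\to0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t.exp}]
By \eqref{e.A}, $\alpha_d\ge\kappa$. A planar potential extends to $\Z^d$ as a function of two coordinates, so $\alpha_d\le\alpha_2$. Lemma \ref{l.twist} below, which uses only Proposition \ref{p.exp}, gives $\alpha_2<1$. Since $A(r)=r^{1-\alpha_d+o(1)}$, \eqref{e.law} follows from Propositions \ref{p.up} and \ref{p.low} and the Borel--Cantelli lemma, on letting $\eps\to0$.

For \eqref{e.tail}, fix $R$. Resampling a given cube preserves the law of $a$. By Lemma \ref{l.good}, the probability that $|\nabla u_L|\ge cA_\eps(R)$ somewhere in $Q_{2R}(z)$ is at least $e^{-CR^d}\,\bP(z\text{ is good})$. Summing over $z\in Z$, we see that the expected fraction of sites with $|\nabla u_L|\ge cA_\eps(R)$ is at least $cR^{-d}e^{-CR^d}$. Proposition \ref{p.up} bounds the expected fraction with $|\nabla u_L|>CA(R)$. Let $L\to\infty$. Lemma \ref{l.cor} and stationarity give, with new constants,
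\[
\bP\big(|e_1+\nabla\phi(0)|>cA_\eps(R)\big)\ge e^{-CR^d},\qquad
\bP\big(|e_1+\nabla\phi(0)|>CA(R)\big)\le Ce^{-cR^d}.
\]
These bounds hold for all $R\ge1$ and $\eps>0$, and they imply \eqref{e.tail}.
\end{proof}

\section{The Square Lattice Setting}\label{s.plane}

In this section $d=2$. Let $k=\sqrt K$ and divide all conductances by $k$, so that they lie in $[1/k,k]$. Set $\theta=\frac\pi8-\frac\Theta2$ and $\omega=\frac\pi8+\frac\Theta2$. Then
\begin{equation}\label{e.angles}
\theta+\omega=\frac\pi4,\qquad\frac{\tan\omega}{\tan\theta}=\frac{1+\sqrt2\sin\Theta}{1-\sqrt2\sin\Theta}=k.
\end{equation}
A stream function of a field $J$ is a function $V$ with $\nabla V=(-J_2,J_1)$.

\subsection{The twisted funnel}

Let $(r,\varphi)$ be polar coordinates. In the funnel, the good bonds are those with $\varphi\in(-\frac\pi2,0)$ modulo $\pi$. We turn this pattern by $\theta$ for horizontal bonds and by $-\theta$ for vertical bonds. That is, we let $\mathbf A=\diag(a_1,a_2)$, where
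\[
a_1=k\ \text{ if }\varphi\in(-\tfrac\pi2+\theta,\ \theta)+\pi\Z,\qquad
a_2=k\ \text{ if }\varphi\in(-\tfrac\pi2-\theta,\ -\theta)+\pi\Z,
\]
and each entry equals $1/k$ otherwise.

\begin{lemma}\label{l.twist}
We have $\alpha_2\le\theta/\omega$.
\end{lemma}

\begin{proof}
Let $\alpha=\theta/\omega$. We construct a solution $U$ of $\operatorname{div}(\mathbf A\nabla U)=0$ that is homogeneous of degree $\alpha$, together with a stream function $V$ of $\mathbf A\nabla U$. The quadrant $|\varphi|<\frac\pi4$ consists of three sectors, on which we set
\[
\begin{array}{lll}
-\frac\pi4<\varphi<-\theta:&\mathbf A=k\,\mathrm{Id},&U+iV/k=c_-\,r^\alpha e^{i\alpha(\varphi+\pi/4)},\\[3pt]
-\theta<\varphi<\theta:&\mathbf A=\diag(k,1/k),\quad&U+iV=e^{i\pi/4}\big(x_1/\sqrt k+i\sqrt k\,x_2\big)^\alpha,\\[3pt]
\theta<\varphi<\frac\pi4:&\mathbf A=k^{-1}\mathrm{Id},&U+ikV=i\,c_+\,r^\alpha e^{i\alpha(\varphi-\pi/4)}.
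\end{array}
\]
In each sector, the Cauchy--Riemann equations say that $V$ is a stream function of $\mathbf A\nabla U$.

We check the interfaces using \eqref{e.angles} and $\alpha\omega=\theta$. At $\varphi=\pm\theta$, the number $x_1/\sqrt k+i\sqrt k\,x_2$ has argument $\pm\omega$. So in the middle sector $U+iV$ has argument $\frac\pi4-\theta=\omega$ at $\varphi=-\theta$, and argument $\frac\pi2-\omega$ at $\varphi=\theta$. In the first sector, $V/U=k\tan\theta=\tan\omega$ at $\varphi=-\theta$. In the third, $U/V=k\tan\theta=\tan\omega$ at $\varphi=\theta$. Hence there are $c_\pm>0$ for which $(U,V)$ is continuous.

Moreover, $V=0$ at $\varphi=-\frac\pi4$ and $U=0$ at $\varphi=\frac\pi4$. Reflect $U$ evenly and $V$ oddly in the first of these diagonals, and do the opposite in the second. The field $\mathbf A$ is invariant under both reflections, which exchange its two entries. We obtain $U,V\in H^1_{\rm loc}(\R^2)$ with $V$ a stream function of $\mathbf A\nabla U$. So $U$ is a weak solution in the plane.

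Give the edge $(x,x+e_i)$ the conductance $a_i(x/n)$. Let $u_n$ be the potential in $Q_n$ with boundary values $nU(x/n)$. Since $U$ is Lipschitz near $\partial\mathsf Q$, we have $\|\nabla u_n\|\le Cn$. The conductances converge to $\mathbf A$ boundedly and almost everywhere. Thus every scaling limit of $u_n$ solves the same Dirichlet problem as $U$, and equals $U$. A positive multiple of $U$ therefore lies in $\cS$, and $H(s)\ge cs^\alpha$. Proposition \ref{p.exp} gives $\alpha_2\le\alpha$.
\end{proof}

\subsection{A H\"older estimate for all environments}

Let $h(\varphi)=k\cos^2\varphi+k^{-1}\sin^2\varphi$, which decreases strictly on $[0,\frac\pi4]$, and let $m=h(\omega)$. Note that
\begin{equation}\label{e.int}
\int_0^\varphi\frac1h=\arctan\Big(\frac{\tan\varphi}k\Big),\qquad\text{so that}\qquad\int_0^\omega\frac1h=\theta.
\end{equation}

\begin{lemma}\label{l.iso}
We have $\alpha_2\ge\theta/(\theta+\tan\Theta)$.
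\end{lemma}

\begin{proof}
For $y\in\R^2$ let $q(y)=\max\{ky_1^2+y_2^2/k,\ y_1^2/k+ky_2^2\}$, and define
\[
W=\{\lambda\in\R^2:\ q(\lambda)\le1,\ m|\lambda|^2\le1\},\qquad\sigma(y)=\max\big\{|y|,\sqrt{q(y)/m}\big\}.
\]
The set $W$ is convex and $\sigma$ is a norm. Both have the symmetries of the square. Let $N$ be the support function of $W$, and let $\cD$ be the convex body with support function $\sigma$.

\smallskip
{\it Step 1: a pointwise inequality.} Let $n$ be a unit vector, $\tau=(-n_2,n_1)$ and $a=\diag(a_1,a_2)$. For $\xi,\lambda\in\R^2$, the Cauchy--Schwarz inequality gives
\[
(\lambda_1\,\xi\cdot\tau+\lambda_2\,a\xi\cdot n)^2\le(\xi\cdot a\xi)\Big[\lambda_1^2\Big(\frac{n_2^2}{a_1}+\frac{n_1^2}{a_2}\Big)+\lambda_2^2\big(a_1n_1^2+a_2n_2^2\big)\Big],
\]
because the terms containing $\lambda_1\lambda_2$ cancel. The bracket is convex in $(a_1,a_2)$. Its maximum over $[1/k,k]^2$ is attained at a corner and equals $\max\{q(\lambda),|\lambda|^2q(n)\}$. For $\lambda\in W$ this is at most $\sigma(n)^2$.

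Let $U\in\cS$ have flux $J$, and apply the inequality to the approximating potentials at every vertex. We pass to the limit by weak lower semicontinuity on the left and by \eqref{e.dc} on the right. Let $V$ be a stream function of $J$ and $f=(U,V)$. Since $\det Df=J\cdot\nabla U$ and $Df\,\tau=(\nabla U\cdot\tau,\,J\cdot n)$, we get
\begin{equation}\label{e.dist}
N(Df\,\tau)^2\le\sigma(n)^2\det Df\qquad\text{almost everywhere, for all }n.
\end{equation}

\smallskip
{\it Step 2: energy decay.} The Wulff isoperimetric inequality \cite{Bus} states that a simple closed curve of length $P$, measured in the norm $N$, encloses area at most $P^2/(4|W|)$. The same bound holds for the signed area of any closed rectifiable curve: approximate by polygons and split these into simple loops.

Let $\mathcal E(t)=\int_{t\cD}\det Df$, for $t$ so small that $t\cD\subset\mathsf Q$. For almost every $t$, $\mathcal E(t)$ is the signed area of the curve $f(\partial(t\cD))$. If $n$ is the outer normal, then $x\cdot n=t\sigma(n)$ on $\partial(t\cD)$. The divergence theorem and the coarea formula give
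\[
\oint_{\partial(t\cD)}\sigma(n)=2t|\cD|,\qquad\oint_{\partial(t\cD)}\sigma(n)\det Df=\mathcal E'(t).
\]
By \eqref{e.dist} and Cauchy--Schwarz,
\[
4|W|\,\mathcal E(t)\le\Big(\oint_{\partial(t\cD)}\sigma(n)\sqrt{\det Df}\Big)^2\le2t|\cD|\,\mathcal E'(t).
\]
Hence $\mathcal E(t)\le Ct^{2|W|/|\cD|}$. The body $\cD$ contains the unit disc, so \eqref{e.cacc} and \eqref{e.dc} give $\osc_{[-s,s]^2}U\le C\mathcal E(3s)^{1/2}$ for small $s$. By Proposition \ref{p.exp}, $\alpha_2\ge|W|/|\cD|$.

\smallskip
{\it Step 3: the constants.} On $[0,\frac\pi4]$, the radial function of $W$ is $\max\{h,m\}^{-1/2}$. By \eqref{e.angles} and \eqref{e.int}, $|W|=4(\theta+\theta/m)$.

On the unit circle, $\sigma=\sqrt{h/m}$ for $\varphi\in[0,\omega]$ and $\sigma=1$ for $\varphi\in[\omega,\frac\pi4]$. The function $g=\sqrt h$ satisfies $g''+g=g^{-3}$, so
\[
\int_0^\omega(g^2-g'^2)=\int_0^\omega\frac1h-\frac{h'(\omega)}2=\theta+(k-k^{-1})\sin\omega\cos\omega.
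\]
With $T=\tan\omega$, we compute from \eqref{e.angles} that
\[
\frac{(k-k^{-1})\sin\omega\cos\omega}{m+1}=\frac{(k-1)T}{k+T^2}=\tan(\omega-\theta)=\tan\Theta.
\]
Therefore $|\cD|=\frac12\int_0^{2\pi}(\sigma^2-\sigma'^2)=4(1+1/m)(\theta+\tan\Theta)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.plane}]
Since $\gamma_2=(1-\alpha_2)/2$, Lemmas \ref{l.twist} and \ref{l.iso} give the last two inequalities in \eqref{e.plane}. For the first, note that $\theta\le\omega/m$ by \eqref{e.int}, and that $h<m$ on $(\omega,\frac\pi4]$. Thus
\[
\arctan\frac1k=\int_0^{\pi/4}\frac1h>\theta+\frac\theta m\ge\theta+\frac{\theta^2}\omega=\frac\pi4\cdot\frac\theta\omega.
\]
By \eqref{e.fun}, this says that $\gamma_{\rm fun}<\frac12(1-\theta/\omega)=4\Theta/(\pi+4\Theta)$.
\end{proof}

\section{Further Discussions}\label{s.disc}

{\bf Comparison with the continuum.} By \cite{PS}, no arrangement of isotropic planar materials of contrast $K$ has a worse H\"older exponent than the funnel. On the lattice, horizontal and vertical bonds can be chosen separately, so anisotropic regions also occur at a probabilistic cost exponential in their volume. The homogenized network is isotropic, but its largest current depends on this freedom.

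\medskip
{\bf Remaining questions.} We do not know whether the twisted funnel is optimal, that is, whether $\gamma_2$ equals the lower bound in \eqref{e.plane}. Proposition \ref{p.exp} gives a pure power law for $H$, but for $A$ we have proved only $A(r)=r^{1-\alpha_d+o(1)}$. Bounds on $A$ without the $o(1)$ would turn Theorem \ref{t.size} into $I_L\asymp(\log L)^{\gamma_d}$. The limiting distribution of $I_L$ is not addressed here.

\appendix

\section{Some technical results}

\subsection{Proof of Lemma \ref{l.cell}}

We use a variance estimate in the spirit of \cite{GO}. We may assume that $\ell$ is large. Extend the conductances of $\square$ periodically. Fix $i$, let $\phi_i$ be the periodic corrector with mean zero, and let $q=a(e_i+\nabla\phi_i)$. The law of the periodic environment is invariant under translations, reflections and permutations of coordinates. Hence $\E\nabla\phi_i(x)=0$ and $\E q(x)=\bar a_\ell e_i$, where $\bar a_\ell\in[1,K]$ does not depend on $i$ or $x$. Let $g=q-\bar a_\ell e_i$. The energy estimate gives $\langle|\nabla\phi_i|^2\rangle_\square\le C$. Then \eqref{e.cacc} and \eqref{e.dg} give $|e_i+\nabla\phi_i|\le C\ell^{1-\kappa}$ in every environment.

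Let $f$ be a deterministic periodic field with $|f|\le1$. Let $v$ be the periodic solution of $\sum a\nabla v\cdot\nabla\zeta=\sum f\cdot\nabla\zeta$, so that $\|\nabla v\|^2\le C\ell^d$ over one period. If one conductance $a(e)$ is changed to $a'(e)$, with new corrector $\phi_i'$, then
\[
\sum f\cdot\nabla(\phi_i'-\phi_i)=-\big(a'(e)-a(e)\big)\,(e_i+\nabla\phi_i')(e)\,\nabla v(e).
\]
The Efron--Stein inequality gives $\operatorname{Var}\langle f\cdot\nabla\phi_i\rangle_\square\le C\ell^{2-2\kappa-d}\le C\ell^{-2\kappa}$. The same bound holds for $\langle f\cdot g\rangle_\square$. To see this, replace $f$ by $af$ in the definition of $v$; the one extra term is $f(e)(a'(e)-a(e))(e_i+\nabla\phi_i')(e)$.

For a periodic field $F$ with normalized Fourier coefficients $\hat F(j)$, $j\in\Z^d\cap(-\frac\ell2,\frac\ell2]^d$, let $|F|_{-1}^2=\sum_j|\hat F(j)|^2/(1+|j|^2)$. We use the variance bound for $|j|\le N$ and Parseval's identity for $|j|>N$. If $N$ is a small power of $\ell$, then
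\begin{equation}\label{e.neg}
\E\big(|g|_{-1}^2+|\nabla\phi_i|_{-1}^2\big)\le C(N^d\ell^{-2\kappa}+N^{-2})\le C\ell^{-c}.
\end{equation}
Note also that $\langle\phi_i^2\rangle_\square\le C\ell^2|\nabla\phi_i|_{-1}^2$.

Let $u$ be as in the definition of $X(\square)$, with $\langle u\rangle_\square=0$ and $\langle|\nabla u|^2\rangle_\square=1$. For $10/\ell\le\eta\le1$, take a cutoff $0\le\chi\le1$ that vanishes within distance $2$ of the boundary of $\square$, equals $1$ outside a fraction $C\eta$ of $\square$, and has $|\nabla^j\chi|\le C(\eta\ell)^{-j}$ for $j=1,2$. We have $(a-\bar a_\ell)e_i=g-a\nabla\phi_i$, and both $g$ and $a\nabla u$ are divergence free on the support of $\chi$. Summation by parts gives
\[
\big\langle\bar\chi\,(a-\bar a_\ell)e_i\cdot\nabla u\big\rangle_\square=-\big\langle g\cdot\bar u\,\nabla\chi\big\rangle_\square+\big\langle\bar\phi_i\,\nabla\chi\cdot a\nabla u\big\rangle_\square.
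\]
By Poincar\'e's inequality, $F=\bar u\,\nabla\chi$ satisfies $\langle|F|^2+\ell^2|\nabla F|^2\rangle_\square\le C\eta^{-4}$. So the right side is bounded by $C\eta^{-2}(|g|_{-1}+|\nabla\phi_i|_{-1})$. Removing $\bar\chi$ on the left costs at most $C\eta^{1/2}$. Summing over $i$ and using \eqref{e.neg}, we get $\E X(\square)\le C(\eta+\eta^{-4}\ell^{-c})$. We take for $\eta$ a small negative power of $\ell$. \qed

\subsection{Proof of Lemma \ref{l.cor}}

Let $q=a(e_1+\nabla\phi)$. By symmetry, $\E q=\bar ae_1$ for a number $\bar a$. Put $g=q-\bar ae_1$. By the ergodic theorem, almost surely $g\rightharpoonup0$ and $\nabla\phi\rightharpoonup0$ at scale $L$. After subtracting its mean over $\Lambda_L$, we also have $\phi\to0$ in $L^2$ at that scale.

Let $\chi$ be a smooth cutoff supported in the open unit cube and rescaled to $\Lambda_L$. Set $\zeta=u_L-x_1-\chi\phi\in\cH$. Then
\[
\nabla\zeta=(\nabla u_L-e_1-\nabla\phi)+f,\qquad f=(1-\bar\chi)\nabla\phi-\bar\phi\,\nabla\chi.
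\]
Since $\sum a\nabla u_L\cdot\nabla\zeta=0$ and $\sum\nabla_1\zeta=0$, we obtain
\[
\sum a|\nabla\zeta|^2=\sum\big(af-(1-\bar\chi)g\big)\cdot\nabla\zeta-\sum\bar\chi\,g\cdot\nabla\zeta.
\]
The last sum is $o(L^d)$, by \eqref{e.dc}. By the ergodic theorem, the mean squares of $f$ and $(1-\bar\chi)g$ are asymptotically at most $C$ times the volume fraction of $\{\chi\ne1\}$. The same then holds for $\nabla\zeta$. This fraction can be made arbitrarily small. \qed

\end{document}
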